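\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\Hr{\mathcal{H}}
\def\Nu{\mathcal{N}}
\def\one{\mathbf{1}}
\def\ba{\mathbf{a}}
\def\tS{\mathsf{S}}
\def\tP{\mathsf{P}}
\def\eps{\varepsilon}
\def\BMO{\operatorname{BMO}}
\def\CMO{\operatorname{CMO}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[The compact $T1$ theorem on product spaces]{A short proof of the compact multilinear $T1$ theorem on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B35}
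\keywords{Bi-parameter singular integrals, $T1$ theorem, weighted compactness, Haar expansion, extrapolation}

\begin{abstract}
We give a short proof of the theorem of Cao and Yabuta on the weighted compactness of $m$-linear bi-parameter singular integrals. The hypotheses are theirs, and so is the range: all $p_1,\dots,p_m\in(1,\infty]$ with $\frac1p=\sum_j\frac1{p_j}>0$ and all weights in $A_{\vec p}(\R^{n_1}\times\R^{n_2})$. We show that one explicit sequence of finite rank operators converges in operator norm on all these spaces. On one unweighted space, this follows from a Haar expansion in the standard dyadic grid. The rate of convergence is then extrapolated, using the weighted boundedness and extrapolation theorems of Li, Martikainen and Vuorinen. No compactness criterion and no interpolation of compact operators is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the main result}
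Cao and Yabuta \cite[Theorem 1.1]{CY} proved a compact version of Journ\'e's $T1$ theorem for multilinear operators on $X:=\R^{n_1}\times\R^{n_2}$. Their proof has three stages:
\begin{itemize}
\item a compact representation theorem over random dyadic grids, obtained from six geometric cases;
\item a verification of the Kolmogorov--Riesz conditions for each of three kinds of dyadic operators;
\item an extrapolation theorem, which rests on interpolation of compact multilinear operators with quasi-Banach targets.
\end{itemize}
This paper replaces all three stages by a direct approximation argument.

For $k\in\Z$, let $E_k$ be the operator that averages over the dyadic cubes of sidelength $2^{-k}$. For $k\ge1$ and an $m$-linear operator $T$, put
\[
P_kf:=\one_{[-2^k,2^k)^{n_1+n_2}}E_kf,\qquad
T_k(f_1,\dots,f_m):=P_kT(P_kf_1,\dots,P_kf_m).
\]
The operator $T_k$ has finite rank and is defined on all locally integrable functions. We write $\|f\|_{L^p(w^p)}:=\|fw\|_{L^p}$.

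\begin{theorem}\label{thm:main}
Let $T$ be an $m$-linear bi-parameter singular integral operator with the following properties (cf.\ Definition~\ref{def:H}):
\begin{enumerate}
\item[(H1)] the compact full kernel representation;
\item[(H2)] the compact partial kernel representation;
\item[(H3)] the weak compactness property;
\item[(H4)] the diagonal $\CMO$ condition;
\item[(H5)] the product $\CMO$ condition.
\end{enumerate}
Let $\vec p\in(1,\infty]^m$ with $\frac1p=\sum_{j=1}^m\frac1{p_j}>0$, let $\vec w\in A_{\vec p}(X)$, and put $w=\prod_{j=1}^mw_j$. Then $T$ extends to a compact operator
\[
L^{p_1}(w_1^{p_1})\times\dots\times L^{p_m}(w_m^{p_m})\longrightarrow L^p(w^p),
\]
and $T_k$ converges to this extension in operator norm.
\end{theorem}

Here compact means that products of bounded sets are mapped to precompact sets. The other main result of \cite{CY}, on commutators, is independent of this one and is not considered here.

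\subsection{Outline of the proof of Theorem \ref{thm:main}}
Throughout,
\[
q:=m+1,\qquad \vec q:=(q,\dots,q)\in(1,\infty)^m,
\]
so that the target exponent for $\vec q$ is $q'=q/m$. The first step concerns this tuple alone, without weights.

\begin{theorem}\label{thm:unw}
If $T$ satisfies {\rm(H1)--(H5)}, then $\|T-T_k\|_{L^q\times\dots\times L^q\to L^{q'}}\to0$.
\end{theorem}

To prove it, we expand $f_1\otimes\dots\otimes f_q$ in the Haar basis of $(\R^{n_i})^q$, once for each parameter. The cubes in each term then have equal size within each parameter, so no nested configurations occur. Hypotheses (H1)--(H4) say that the coefficients are bounded by products of one-parameter quantities, so all geometry is done in one parameter. The result is an absolutely convergent series of model forms, each a norm limit of its finite truncations.

The second step does not use kernels.

\begin{theorem}\label{thm:ext}
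Let $T$ be an $m$-linear operator from step functions to $L^1_{\rm loc}(X)$ such that
\begin{enumerate}
\item[(a)] $\|T(\vec f)w\|_{L^{q'}}\le C_{\vec w}\prod_{j=1}^m\|f_jw_j\|_{L^q}$ for all $\vec w\in A_{\vec q}(X)$ and all step functions $f_j$;
\item[(b)] $\|T-T_k\|_{L^q\times\dots\times L^q\to L^{q'}}\to0$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

As usual, $C_{\vec w}$ denotes a constant that depends on $\vec w$ only through an upper bound for its characteristic.

Averaging preserves the class $A_{\vec q}$, so the $T_k$ satisfy (a) uniformly. Interpolating the weights turns an unweighted rate of convergence $\eta_k$ into a weighted rate $\eta_k^\theta$, where $\theta>0$ depends on the weight. The slower rate $1/\log(2+1/\eta_k)$ is therefore valid for every weight, and ordinary extrapolation carries it to all exponents. Since the exponents are never interpolated, the cases $p<1$ and $p_j=\infty$ need no separate treatment. This matters when $p_j=\infty$: the relation $\frac1{p_j}=\frac{1-\theta}{r_j}+\frac\theta q$ then has no solution $r_j>0$ (see also the discussion in \cite{FGW}).

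Apart from classical inequalities, we quote two results of Li, Martikainen and Vuorinen \cite{LMV}, stated below as Theorems~\ref{thm:RdF} and~\ref{thm:LMV}. Both concern boundedness only, and both are also used in \cite{CY}. We use no result of \cite{CY} and no earlier theorem on compactness.

\subsection{Historical overview}
The bi-parameter $T1$ theorem is due to Journ\'e \cite{Jou}. Its formulation through full and partial kernels follows Martikainen \cite{Mar}. Villarroya \cite{Vil} proved the first $T1$ theorem for compactness, and Mitkovski and Stockdale \cite{MS} simplified it. Multilinear one-parameter versions appear in \cite{CLSY,FGW}. The linear bi-parameter case was treated by Cao, Yabuta and Yang \cite{CYY}. Stockdale and Waters \cite{StW} gave a shorter proof of that case by Hilbert space methods, under refined hypotheses most of which are necessary. The works closest to ours are \cite{CY} and \cite{StW}.

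Several of our tools are borrowed. The Haar expansion of Section~\ref{sec:exp} is a multilinear bi-parameter version of the non-standard form of Beylkin, Coifman and Rokhlin \cite{BCR} and of Figiel's decomposition \cite{Fig}; see also \cite{AY}. Lemma~\ref{lem:Fig} is a scalar form of Figiel's estimate. Paraproducts are extracted by subtracting averages in \cite{GH,AMV}, where random grids are used. Mixed square and maximal functions are used as in \cite{MPTT}. The combination of the reverse H\"older inequality with interpolation comes from the extrapolation of compactness of Hyt\"onen and Lappas \cite{HL} and of Cao, Olivo and Yabuta \cite{COY}; we need only the change of measure of Stein and Weiss \cite{SW}.

\subsection{Structure of the paper}
Sections~\ref{sec:pre} and~\ref{sec:SIO} contain the definitions and the quoted results. Section~\ref{sec:aux} proves four lemmas, from which Theorem~\ref{thm:unw} is deduced in Section~\ref{sec:exp}. Theorems~\ref{thm:ext} and~\ref{thm:main} are proved in Section~\ref{sec:ext}.

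\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item The indices $j\in\{1,\dots,q\}$ are called \emph{slots}. The index $i\in\{1,2\}$ denotes the parameter, and is dropped in one-parameter arguments.
\item $|x|$ is the maximum norm. A cube is a set $I=x_I+\ell(I)[0,1)^n$, with center $c_I$. A rectangle is a product $R=I^1\times I^2\subset X$ of cubes. The average of $f$ over $E$ is $\langle f\rangle_E$.
\item $\D^i$ is the standard dyadic grid of $\R^{n_i}$, and $\D$ is the family of rectangles $I^1\times I^2$ with $I^i\in\D^i$.
\item A (dyadic) step function is a finite linear combination of indicators of (dyadic) cubes, or of such rectangles when the space is $X$.
\item An \emph{atom} on a cube $I$ is a function $g$ with $|g|\le\one_I$ and $\int g=0$.
\item For a countable set $\mathcal A$, the space $c_0(\mathcal A)$ consists of the functions $\eps$ for which $\{|\eps|>t\}$ is finite for every $t>0$.
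\item Constants implied by $\lesssim$ depend only on $m$, $n_1$, $n_2$ and $T$.
\end{itemize}

\subsection{Haar functions}
Let $\chi:=\one_{[0,1)^n}$. Let $\Hr$ be the set of the $2^n-1$ mean-zero Haar functions of $[0,1)^n$, normalized by $|\psi|=\chi$, and fix one $h\in\Hr$. Define
\[
\varphi_I(x):=\varphi\Big(\frac{x-x_I}{\ell(I)}\Big),\qquad
[f,\varphi]_I:=\frac1{|I|}\int f\varphi_I,\qquad
[f,\varphi^1\otimes\varphi^2]_R:=\frac1{|R|}\int f\,(\varphi^1_{I^1}\otimes\varphi^2_{I^2}).
\]
For a family indexed by $R=I^1\times I^2\in\D$, the norm of $\ell^{s_1}(\ell^{s_2})$ is taken first in $I^2$ and then in $I^1$. Put $s(\chi):=\infty$ and $s(h):=2$. For $u^1,u^2\in\{\chi,h\}$,
\begin{equation}\label{eq:SM}
\Big\|\big\|[g,u^1\otimes u^2]_R\one_R\big\|_{\ell^{s(u^1)}(\ell^{s(u^2)})}\Big\|_{L^q(X)}\lesssim\|g\|_{L^q(X)}.
\end{equation}
For $(\chi,\chi)$ and $(h,h)$, these are the bounds for the strong maximal function and the product square function. For $(h,\chi)$, apply the Fefferman--Stein vector-valued maximal inequality in the second variable and then the square function bound in the first. The case $(\chi,h)$ reduces to the previous one with the parameters interchanged, by moving the supremum inside the sum.

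\subsection{Muckenhoupt weights}
Let $w_1,\dots,w_m$ be positive and finite a.e.\ on $X$, and let $w=\prod_jw_j$. For $\vec p\in(1,\infty]^m$ with $\frac1p=\sum_j\frac1{p_j}>0$, we write $\vec w\in A_{\vec p}(X)$ if
\[
[\vec w]_{A_{\vec p}}:=\sup_R\,\langle w^p\rangle_R^{1/p}\prod_{j=1}^m\langle w_j^{-p_j'}\rangle_R^{1/p_j'}<\infty,
\]
the supremum being over all rectangles. In particular, $w^p$ and $w_j^{-p_j'}$ are locally integrable.

\begin{theorem}[{\cite[Theorem 3.12]{LMV}}]\label{thm:RdF}
Let $\mathcal F$ be a family of tuples $(g,f_1,\dots,f_m)$ of nonnegative functions. Suppose that $\|gw\|_{L^{q'}}\le C_{\vec w}\prod_j\|f_jw_j\|_{L^q}$ on $\mathcal F$ for every $\vec w\in A_{\vec q}(X)$. Then, for every $\vec p\in(1,\infty]^m$ with $\frac1p>0$ and every $\vec w\in A_{\vec p}(X)$, there is $C$ such that $\|gw\|_{L^p}\le C\prod_j\|f_jw_j\|_{L^{p_j}}$ on $\mathcal F$.
\end{theorem}

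For $\vec p=\vec q$ the condition is symmetric. Put $w_q:=w^{-1}$ and $\sigma_j:=w_j^{-q'}$ for $1\le j\le q$. Then
\begin{equation}\label{eq:sym}
\prod_{j=1}^q\sigma_j=1,\qquad A:=[\vec w]_{A_{\vec q}}^{q'}=\sup_R\prod_{j=1}^q\langle\sigma_j\rangle_R.
\end{equation}
H\"older's inequality gives $\langle\sigma_j^{-1/m}\rangle_R^m\le\prod_{l\ne j}\langle\sigma_l\rangle_R$. Hence each $\sigma_j$ is a bi-parameter $A_q$ weight with characteristic at most $A$. The reverse H\"older inequality for rectangles \cite[Section IV.6]{GR} provides $t>1$ and $C$, depending only on $A$ and the fixed data, with $\langle\sigma_j^t\rangle_R\le C\langle\sigma_j\rangle_R^t$. Therefore
\begin{equation}\label{eq:RH}
[(w_1^t,\dots,w_m^t)]_{A_{\vec q}}\le C_{\vec w}.
\end{equation}

\subsection{BMO and CMO spaces}
For a family $\ba=(a_R)_{R\in\D}$, $I^1\in\D^1$ and $Q\in\D^2$, let
\[
\mu_{\ba}(I^1,Q):=\frac1{|Q|}\sum_{I^2\subset Q}|a_{I^1\times I^2}|^2|I^2|.
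\]
We use the norms
\[
\|\ba\|_{\tS\tS}:=\sup_R|a_R|,\qquad
\|\ba\|_{\tS\tP}:=\sup_{I^1,Q}\mu_{\ba}(I^1,Q)^{\frac12},\qquad
\|\ba\|_{\tP\tP}:=\sup_U\Big(\frac1{|U|}\sum_{R\subset U}|a_R|^2|R|\Big)^{\frac12},
\]
where $U$ runs over the open sets with $0<|U|<\infty$. The norm $\|\ba\|_{\tP\tS}$ is $\|\ba\|_{\tS\tP}$ with the parameters interchanged. The letters stand for ``shift'' and ``paraproduct''.

Put $t(\tS):=1$ and $t(\tP):=2$. For $\kappa=\kappa_1\kappa_2\in\{\tS\tS,\tS\tP,\tP\tP\}$,
\begin{equation}\label{eq:dual}
\sum_R|a_Rb_R||R|\lesssim\|\ba\|_\kappa\Big\|\|b_R\one_R\|_{\ell^{t(\kappa_1)}(\ell^{t(\kappa_2)})}\Big\|_{L^1(X)}.
\end{equation}
This is trivial for $\tS\tS$. For $\tS\tP$ it is the one-parameter dyadic $H^1$--$\BMO$ duality, applied for each $I^1$. For $\tP\tP$ it is the product duality \cite{Ber,CF}.

We say that $\ba$ \emph{vanishes} in a norm if this norm is finite and can be made arbitrarily small by replacing finitely many $a_R$ by zero. A function $b$ belongs to the product space $\BMO(X)$ if its Haar coefficients $([b,\psi^1\otimes\psi^2]_R)_R$, $\psi^i\in\Hr^i$, are bounded in $\|\cdot\|_{\tP\tP}$, uniformly over all shifted dyadic grids. Membership in $\CMO(X)$ requires in addition that they vanish in this norm, with a uniformity over the grids specified in \cite[Section 2]{CY}. We need the vanishing only for the standard grid.

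\section{Multilinear singular integrals on product spaces}\label{sec:SIO}

Let $T$ map $m$-tuples of step functions on $X$ to $L^1_{\rm loc}(X)$, and put
\[
\Lambda(f_1,\dots,f_q):=\int T(f_1,\dots,f_m)f_q.
\]
A \emph{tensor} in the parameter $i$ is a function $\Phi=\varphi_1\otimes\dots\otimes\varphi_q$ on $(\R^{n_i})^q$ whose factors are step functions. The formula
\[
B(\Phi^1,\Phi^2):=\Lambda(\varphi^1_1\otimes\varphi^2_1,\dots,\varphi^1_q\otimes\varphi^2_q)
\]
defines a bilinear form on the linear spans of the tensors. We write $\Phi_I:=(\varphi_1)_I\otimes\dots\otimes(\varphi_q)_I$. A tensor is called
\begin{itemize}
\item \emph{separated} if there is no point of $\R^{n_i}$ at which all its factors are nonzero;
\item \emph{flat} on a cube $I$ if all its factors equal $\one_I$;
\item \emph{diagonal} on $I$ if it is flat on $I$, or if one factor is an atom on $I$ and the others equal $\one_I$.
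\end{itemize}
As in \cite{CY}, disjoint half-open cubes count as separated even when they touch.

Let $\langle g\rangle^{j}:=1\otimes\dots\otimes g\otimes\dots\otimes1$, with $g$ in slot $j$. When such an expression occurs in $B$, we replace each factor $1$ by $\one_{[-2^N,2^N)^{n_i}}$ and let $N\to\infty$. Lemma~\ref{lem:block} shows that the limits we use exist. By dominated convergence they agree with the usual definition through the kernels. The functions $T^{j_1*,j_2*}(1,\dots,1)$, associated with the full and partial adjoints of $T$, are the functions $b_{j_1,j_2}$, $1\le j_1,j_2\le q$, determined by
\[
\int b_{j_1,j_2}\,(g^1\otimes g^2)=B\big(\langle g^1\rangle^{j_1},\langle g^2\rangle^{j_2}\big)\qquad\text{for mean-zero Haar functions }g^1,g^2.
\]

Fix $\delta_1,\delta_2\in(0,1]$ and a bounded nonincreasing function $\omega\ge0$ on $(0,\infty)$ that tends to zero at infinity. For $x=(x_1,\dots,x_q)\in(\R^{n_i})^q$ and a cube $I$, let
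\[
\rho(x):=\max_{j,l}|x_j-x_l|,\qquad F(x):=\omega\big(|x|+\rho(x)^{-1}\big),\qquad F(I):=\omega\big(|c_I|+\ell(I)+\ell(I)^{-1}\big).
\]
A \emph{test} $\nabla$ at a point $x$ with $\rho(x)>0$ is one of the following functionals, with the indicated bound $W_i(\nabla)$:
\begin{align*}
\nabla K&=K(x),&W_i(\nabla)&=F(x)\rho(x)^{-mn_i};\\
\nabla K&=K(x)-K(\tilde x),&W_i(\nabla)&=F(x)\rho(x)^{-mn_i}\big(|x-\tilde x|/\rho(x)\big)^{\delta_i}.
\end{align*}
In the second line, $\tilde x$ differs from $x$ in only one slot and $|x-\tilde x|\le\rho(x)/4$.

\begin{definition}\label{def:H}
The hypotheses of Theorem~\ref{thm:main} are the following.
\begin{enumerate}
\item[(H1)] There is a kernel $K(x^1,x^2)$ such that $B(\Phi^1,\Phi^2)=\iint K\,\Phi^1\Phi^2$ whenever both tensors are separated. Moreover, $|\nabla^1\nabla^2K|\le W_1(\nabla^1)W_2(\nabla^2)$ for all tests $\nabla^i$ acting in $x^i$.
\item[(H2)] For each tensor $\Phi^2$ there is a kernel $K_{\Phi^2}(x^1)$ such that $B(\Phi^1,\Phi^2)=\int K_{\Phi^2}\Phi^1$ for separated $\Phi^1$, and $|\nabla K_{\Phi^2}|\le C(\Phi^2)W_1(\nabla)$ for all tests. If $\Phi^2$ is diagonal on $I^2$, then $C(\Phi^2)\le F(I^2)|I^2|$. The same holds with the parameters interchanged.
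\item[(H3)] $|B(\Phi^1,\Phi^2)|\le\prod_{i=1}^2F(I^i)|I^i|$ if $\Phi^i$ is flat on $I^i$ for $i=1,2$.
\item[(H4)] The same bound holds if $\Phi^i$ is diagonal on $I^i$ for $i=1,2$ and one of the two is flat.
\item[(H5)] $b_{j_1,j_2}\in\CMO(X)$ for all $j_1,j_2$.
\end{enumerate}
\end{definition}

This is a condensed form of the definitions in \cite[Section 3]{CY}. The estimate in (H1) collects the size, H\"older and mixed conditions for $T$ and its adjoints, in both orders of the parameters. In \cite{CY}, the role of $F(x)$ is played by
\[
F_1\Big(\sum_{j\le m}|x_q-x_j|\Big)F_2\Big(\sum_{j\le m}|x_q-x_j|\Big)F_3\Big(\sum_{j\le m}|x_q+x_j|\Big),
\]
with bounded $F_1,F_2,F_3$ tending to zero at $0,\infty,\infty$ respectively. Such a product tends to zero as $|x|+\rho(x)^{-1}\to\infty$, also after permuting the slots. The role of $F(I)$ is played by bounded functions that tend to zero as $\ell(I)\to0$, as $\ell(I)\to\infty$, and as $|c_I|\to\infty$. A single $\omega$ therefore majorizes all these factors. Using $\rho$ and the threshold $\frac14$ changes only the constants.

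If $F$ is replaced by a constant and $\CMO$ by $\BMO$, Definition~\ref{def:H} describes an $m$-linear bi-parameter \emph{Calder\'on--Zygmund operator}. We need one case of the boundedness theorem for these operators.

\begin{theorem}[{\cite[Theorem 1.2]{LMV}}]\label{thm:LMV}
Every $m$-linear bi-parameter Calder\'on--Zygmund operator satisfies condition {\rm(a)} of Theorem~\ref{thm:ext}.
\end{theorem}

In particular, $\Lambda$ extends to a bounded form on $L^q(X)\times\dots\times L^q(X)$. We denote the norm of such a form by $\|\cdot\|$. It equals the norm of the associated operator into $L^{q'}(X)$. The form associated with $T_k$ is
\[
\Lambda_k(f_1,\dots,f_q):=\Lambda(P_kf_1,\dots,P_kf_q).
\]

\section{Auxiliary results}\label{sec:aux}

\subsection{Coefficient estimates}
Let $\Nu$ be the set of $\nu=(\nu_1,\dots,\nu_q)\in(\Z^n)^q$ with at least one $\nu_j=0$. It is a union of $q$ lattices of rank $mn$, so
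\begin{equation}\label{eq:sum}
\sum_{\nu\in\Nu}(2+|\nu|)^{-mn-\delta}\log^q(2+|\nu|)<\infty.
\end{equation}
Given a dyadic cube $I$ and $\nu\in\Nu$, put $I_j:=I+\ell(I)\nu_j$. Consider tensors $g_1\otimes\dots\otimes g_q$ in which, for some slot $j_0$ with $\nu_{j_0}=0$, the factor $g_{j_0}$ is a dyadic step atom on $I$. Such a tensor is
\begin{itemize}
\item a \emph{Haar block} at $(I,\nu)$ if $g_j=(\psi_j)_{I_j}$ with $\psi_j\in\Hr\cup\{\chi\}$ for every $j$;
\item an \emph{atomic block} at $(I,\nu)$ if $g_j=\one_{I_j}$ for every $j\ne j_0$.
\end{itemize}

\begin{lemma}\label{lem:block}
Assume {\rm(H1)--(H4)}. For $i=1,2$ and $\nu\in\Nu^i$ there is $\eps^i_\nu\in c_0(\D^i)$ with $\|\eps^i_\nu\|_\infty\lesssim(2+|\nu|)^{-mn_i-\delta_i}$ such that
\[
|B(\Psi^1,\Psi^2)|\le\prod_{i=1}^2\eps^i_{\nu^i}(I^i)|I^i|
\]
whenever $\Psi^i$ is a Haar or atomic block at $(I^i,\nu^i)$ and at least one of the two is a Haar block.
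\end{lemma}

\begin{proof}
We cut a block $\Psi$ at $(I,\nu)$ into pieces and give each piece a cost.

\emph{Case $|\nu|\ge3$.} There is one piece, $\Psi$ itself, and it is separated. For $x\in I_1\times\dots\times I_q$ we have $\rho(x)\ge(|\nu|-1)\ell(I)\ge2\ell(I)$. Replacing $x_{j_0}$ by $c_I$ therefore gives a point $\tilde x$ with $|x-\tilde x|\le\rho(x)/4$. Since $\int g_{j_0}=0$, a kernel $K(x)$ integrated against $\Psi$ may be replaced by $K(x)-K(\tilde x)$. The cost is
\[
\int_{I_1\times\dots\times I_q}F\rho^{-mn}(\ell(I)/\rho)^\delta\lesssim|\nu|^{-mn-\delta}|I|.
\]

\emph{Case $0<|\nu|<3$.} Again $\Psi$ is a single separated piece. Its cost is $\int_{I_1\times\dots\times I_q}F\rho^{-mn}$.

\emph{Case $\nu=0$.} An atomic block is a single piece, diagonal on $I$, with cost $F(I)|I|$. A Haar block is a sum of $2^{nq}$ pieces $\pm\one_{J_1}\otimes\dots\otimes\one_{J_q}$, where the $J_j$ are children of $I$. If all $J_j$ equal one cube $J$, the piece is flat up to sign and costs $F(J)|J|$. Otherwise it is separated and costs $\int_{J_1\times\dots\times J_q}F\rho^{-mn}$.

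For a piece $\Pi^1$ of $\Psi^1$ and a piece $\Pi^2$ of $\Psi^2$, the number $|B(\Pi^1,\Pi^2)|$ is at most the product of the costs. This is (H1) if both are separated and (H2) if exactly one is. Otherwise it is (H3) or (H4), because the piece that comes from a Haar block is flat. So we define $\eps_\nu(I)|I|$ to be the total cost, adding the totals for the two kinds of block when $\nu=0$.

It remains to check the properties of $\eps_\nu$. Clearly $F\in c_0(\D^i)$. Substituting $x_j=x_I+\ell(I)y_j$ shows that each integral above is at most
\begin{equation}\label{eq:resc}
|I|\int_YF\big(x_I+\ell(I)y_1,\dots,x_I+\ell(I)y_q\big)\rho(y)^{-mn}\,dy.
\end{equation}
Here $Y=Y_1\times\dots\times Y_q$ is a product of cubes, independent of $I$, two of which are disjoint, say $Y_1$ and $Y_2$. For $y\in Y$, the vector $z=(y_j-y_1)_{j\ge2}\in\R^{mn}$ satisfies $\dist(y_1,\partial Y_1)\le|z|\le\rho(y)\le C_Y$. Hence
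\[
\int_Y\rho^{-mn}\lesssim\int_{Y_1}\log\frac{C_Y}{\dist(y_1,\partial Y_1)}\,dy_1<\infty.
\]
This bounds $\eps_\nu$ for the finitely many $\nu$ with $|\nu|<3$.

Finally, fix $y\in Y$. A bound on $|x|+\rho(x)^{-1}$ confines $\ell(I)=\rho(x)/\rho(y)$ to a compact subset of $(0,\infty)$, and then confines $x_I$ to a bounded set. So the integrand in \eqref{eq:resc} belongs to $c_0(\D^i)$ as a function of $I$. By dominated convergence, so does the integral.
\end{proof}

\subsection{A BMO estimate}

\begin{lemma}\label{lem:JN}
Let $L$ be a linear functional on the span of the mean-zero Haar functions of $\R^n$. Suppose that $|L(g)|\le\eps(Q)|Q|$ for every dyadic step atom $g$ on a dyadic cube $Q$, where $\eps$ is bounded. Then, for every dyadic cube $Q$,
\[
\frac1{|Q|}\sum_{\psi\in\Hr}\sum_{I\subset Q}\frac{|L(\psi_I)|^2}{|I|}\lesssim\|\eps\|_\infty^{3/2}\eps(Q)^{1/2}.
\]
\end{lemma}

\begin{proof}
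Restrict the sum to $\ell(I)>2^{-N}$, and let $b:=\sum|I|^{-1}L(\psi_I)\psi_I$ over the same range. Then $\int bg=L(g)$ for all $g$ in the span $V$ of these $\psi_I$, and the restricted left side is $\langle|b|^2\rangle_Q$.

For a dyadic cube $J\subset Q$, let $s$ be the complex conjugate of the sign of $b-\langle b\rangle_J$. The function $g:=\frac12(s-\langle s\rangle_J)\one_J$ belongs to $V$ and is an atom on $J$. Thus
\[
\int_J|b-\langle b\rangle_J|=2\int bg=2L(g)\le2\eps(J)|J|.
\]
Since $\langle b\rangle_Q=0$, we get $\langle|b|\rangle_Q\le2\eps(Q)$. The dyadic John--Nirenberg inequality gives $\langle|b|^3\rangle_Q\lesssim\|\eps\|_\infty^3$. Now use $\langle|b|^2\rangle_Q\le\langle|b|\rangle_Q^{1/2}\langle|b|^3\rangle_Q^{1/2}$ and let $N\to\infty$.
\end{proof}

\subsection{Model forms}
For $r\ge2$, an \emph{$r$-wave} is a function of the form $\psi(\cdot-e)$ or $\chi(\cdot-e)-\chi$, where $\psi\in\Hr$, $e\in\Z^n$ and $|e|\le r$.

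\begin{lemma}\label{lem:Fig}
If $\varphi$ is an $r$-wave, then $U_\varphi f:=\sum_I[f,\varphi]_Ih_I$, summed over dyadic $I$, satisfies $\|U_\varphi f\|_{L^q}\lesssim\log r\,\|f\|_{L^q}$.
\end{lemma}

\begin{proof}
We first bound $\|U_\varphi f\|_{L^2}^2=\sum_I|[f,\varphi]_I|^2|I|$. If $\varphi=\psi(\cdot-e)$, Bessel's inequality applies. If $\varphi=\chi(\cdot-e)-\chi$, the sum equals
\[
\sum_{k\in\Z}\|E_kf(\cdot+2^{-k}e)-E_kf\|_{L^2}^2.
\]
A function $g$ that is constant on the dyadic cubes of sidelength $\ell$ satisfies
\[
\|g(\cdot+y)-g\|_{L^2}\lesssim\min\{1,|y|/\ell\}^{1/2}\|g\|_{L^2},
\]
because translation by $y$ moves at most a fraction $n|y|/\ell$ of each cube out of it. Apply this to each term of $E_kf=\sum_{s\ge0}D_{k-s}f$, where $D_k:=E_k-E_{k-1}$. By Minkowski's inequality and the orthogonality of the $D_kf$,
\[
\|U_\varphi f\|_{L^2}\lesssim\sum_{s\ge0}\min\{1,r2^{-s}\}^{1/2}\|f\|_{L^2}\lesssim\log r\,\|f\|_{L^2}.
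\]

Next let $f\in L^2\cap L^\infty$ and let $Q$ be dyadic. Then
\[
\int_Q|U_\varphi f-\langle U_\varphi f\rangle_Q|^2=\sum_{I\subset Q}|[f,\varphi]_I|^2|I|\lesssim\log^2r\,\|f\|_{L^\infty}^2|Q|.
\]
Indeed, the terms with $r\ell(I)\le\ell(Q)$ depend only on $f\one_{3Q}$, so the $L^2$ bound applies to them. The other terms form at most $1+\log_2r$ generations, each contributing at most $4\|f\|_{L^\infty}^2|Q|$. Since $2\le q<\infty$, interpolation between the $L^2$ bound and this dyadic $\BMO$ bound finishes the proof.
\end{proof}

A \emph{model tensor of radius $r$} is a tensor whose factors are $\chi$ or $r$-waves, with at least one wave. It has \emph{type} $\tP$ if exactly one factor is a wave, and type $\tS$ otherwise. For arbitrary tensors $\Phi^1,\Phi^2$, define
\[
G_R(\Phi^1,\Phi^2):=\prod_{j=1}^q[f_j,\varphi_j^1\otimes\varphi_j^2]_R.
\]
For fixed $f_1,\dots,f_q$, this expression is bilinear in $(\Phi^1,\Phi^2)$.

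\begin{lemma}\label{lem:model}
Let $\Phi^i$ be a model tensor of radius $r_i$ and type $\kappa_i$, for $i=1,2$. Then
\[
\sum_{R\in\D}|a_R|\,|G_R(\Phi^1,\Phi^2)|\,|R|\lesssim(\log r_1\log r_2)^q\,\|\ba\|_{\kappa_1\kappa_2}\prod_{j=1}^q\|f_j\|_{L^q}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\kappa_1\kappa_2\ne\tP\tS$. If $\varphi_j^i=\chi$, let $u_j^i:=\chi$ and let $U_j^i$ be the identity. If $\varphi_j^i$ is a wave, let $u_j^i:=h$ and $U_j^i:=U_{\varphi_j^i}$. Put $g_j:=(U_j^1\otimes U_j^2)f_j$. By construction, Lemma~\ref{lem:Fig} and Fubini's theorem,
\[
[f_j,\varphi_j^1\otimes\varphi_j^2]_R=[g_j,u_j^1\otimes u_j^2]_R,\qquad\|g_j\|_{L^q}\lesssim\log r_1\log r_2\,\|f_j\|_{L^q}.
\]
The definition of type gives $\sum_j1/s(u_j^i)\ge1/t(\kappa_i)$. Hence H\"older's inequality for sequences yields, at every point of $X$,
\[
\big\|G_R(\Phi^1,\Phi^2)\one_R\big\|_{\ell^{t(\kappa_1)}(\ell^{t(\kappa_2)})}\le\prod_{j=1}^q\big\|[g_j,u_j^1\otimes u_j^2]_R\one_R\big\|_{\ell^{s(u_j^1)}(\ell^{s(u_j^2)})}.
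\]
Now apply \eqref{eq:dual}, H\"older's inequality on $X$, and \eqref{eq:SM}.
\end{proof}

\section{Approximation on one unweighted space}\label{sec:exp}

This section proves Theorem~\ref{thm:unw}.

\subsection{The Haar expansion}
The orthogonal Haar basis of $L^2((\R^n)^q)$ consists of the functions $(\psi_1)_{I_1}\otimes\dots\otimes(\psi_q)_{I_q}$. Here the $I_j$ are dyadic cubes of equal size, and $\psi_j\in\Hr\cup\{\chi\}$ are not all equal to $\chi$. Let $j_0$ be the first slot with $\psi_{j_0}\in\Hr$, and put $I:=I_{j_0}$. Each basis function is then uniquely of the form $H_I$, where
\[
H=\psi_1(\cdot-\nu_1)\otimes\dots\otimes\psi_q(\cdot-\nu_q),\qquad\nu_j\in\Z^n,\quad\nu_{j_0}=0.
\]
We call $H$ a \emph{pattern} and write $\nu(H):=\nu\in\Nu$. Note that $H_I$ is a Haar block at $(I,\nu(H))$.

Let $f_j=f_j^1\otimes f_j^2$, where every $f_j^i$ is a mean-zero Haar function of a dyadic cube. Such functions $f_j$ span a dense subspace of $L^q(X)$. The dyadic step function $f_1^i\otimes\dots\otimes f_q^i$ has mean zero on all large dyadic cubes, so its Haar expansion is finite. Inserting the two expansions into $B$ gives
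\begin{equation}\label{eq:exp1}
\Lambda(f_1,\dots,f_q)=\sum_{H^1,H^2}\sum_{R\in\D}B(H^1_{I^1},H^2_{I^2})\,G_R(H^1,H^2).
\end{equation}

We now split the patterns inside $G_R$, leaving those inside $B$ unchanged. In $H$, write each factor $\chi(\cdot-\nu_j)$ as $\chi+(\chi(\cdot-\nu_j)-\chi)$ and multiply out. This expresses $H$ as a sum of at most $2^m$ model tensors of radius $2+|\nu(H)|$. A term of type $\tP$ occurs only if $H$ has just one mean-zero factor $\psi$, say in slot $j$. There is then exactly one such term, namely
\[
\Theta_{j,\psi}:=\chi\otimes\dots\otimes\psi\otimes\dots\otimes\chi.
\]
The patterns that produce a given $\Theta_{j,\psi}$ add up to $\langle\psi\rangle^j$. Accordingly, let $\mathcal L^i$ be the list of the following pairs $(\Psi,\Phi)$:
\begin{itemize}
\item the pairs $(H,\Phi)$, where $\Phi$ is a term of type $\tS$ in the splitting of $H$, with radius $r:=2+|\nu(H)|$;
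\item the finitely many pairs $(\langle\psi\rangle^j,\Theta_{j,\psi})$, of type $\tP$, with radius $r:=2$.
\end{itemize}
Regrouping \eqref{eq:exp1}, we obtain
\begin{equation}\label{eq:exp2}
\Lambda(f_1,\dots,f_q)=\sum_{(\Psi^1,\Phi^1)\in\mathcal L^1}\ \sum_{(\Psi^2,\Phi^2)\in\mathcal L^2}\ \sum_{R\in\D}a_R\,G_R(\Phi^1,\Phi^2)\,|R|,\qquad a_R:=\frac{B(\Psi^1_{I^1},\Psi^2_{I^2})}{|R|}.
\end{equation}

To justify the regrouping, note that every $\Phi^i$ has a factor in $\Hr^i$. So $G_R(\Phi^1,\Phi^2)=0$ unless each $I^i$ is the cube of one of $f_1^i,\dots,f_q^i$, and only finitely many $R$ contribute. The numbers $G_R(\Phi^1,\Phi^2)$ are uniformly bounded. Finally, $\sum_{H^1,H^2}|B(H^1_{I^1},H^2_{I^2})|<\infty$ by Lemma~\ref{lem:block} and \eqref{eq:sum}. Thus all the series converge absolutely. They agree with the limits defining $B$ in Section~\ref{sec:SIO}, since for large $N$ the truncations used there are partial sums.

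\subsection{The coefficients}
Fix two pairs in \eqref{eq:exp2}, with types $\kappa_i$ and radii $r_i$. We claim that
\begin{equation}\label{eq:claim}
\ba\text{ vanishes in }\|\cdot\|_{\kappa_1\kappa_2}\qquad\text{and}\qquad\|\ba\|_{\kappa_1\kappa_2}\lesssim\prod_{i=1}^2r_i^{-mn_i-\delta_i}.
\end{equation}
For $\tS\tS$ this is Lemma~\ref{lem:block}, and for $\tP\tP$ it is (H5). By symmetry it remains to treat $\tS\tP$.

Let $\Psi^1=H$ and $\Psi^2=\langle\psi\rangle^j$. For $I^1\in\D^1$, put
\[
L(g):=|I^1|^{-1}B\big(H_{I^1},\langle g\rangle^j\big),\qquad\text{so that}\qquad a_R=L(\psi_{I^2})/|I^2|.
\]
If $g$ is a dyadic step atom on $Q\in\D^2$, then $\langle g\rangle^j$ is the sum of the atomic blocks at $(Q,\nu)$ with $\nu_j=0$ and factor $g$ in slot $j$. By Lemma~\ref{lem:block}, the limit defining $L(g)$ exists and
\[
|L(g)|\le\eps^1_{\nu(H)}(I^1)\,\eps(Q)|Q|,\qquad\eps:=\sum_{\nu\in\Nu^2}\eps^2_\nu.
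\]
The last series converges uniformly by \eqref{eq:sum}, so $\eps\in c_0(\D^2)$ and $\|\eps\|_\infty\lesssim1$. Lemma~\ref{lem:JN} now gives
\[
\mu_{\ba}(I^1,Q)\lesssim\eps^1_{\nu(H)}(I^1)^2\,\eps(Q)^{1/2}.
\]
This proves the bound in \eqref{eq:claim}. It also shows that, for each $\eta>0$, only finitely many $(I^1,Q)$ have $\mu_{\ba}(I^1,Q)>\eta$. For each of these, $\mu_{\ba}(I^1,Q)$ is a convergent series. Removing finitely many $a_R$ therefore makes $\mu_{\ba}\le\eta$ everywhere, which proves \eqref{eq:claim}.

\subsection{Proof of Theorem \ref{thm:unw}}
By Lemma~\ref{lem:model} and \eqref{eq:claim}, the inner sum in \eqref{eq:exp2} is a form of norm $\lesssim\prod_ir_i^{-mn_i-\delta_i}\log^qr_i$. Each $\nu\in\Nu^i$ accounts for boundedly many pairs, so these norms are summable by \eqref{eq:sum}. By multilinearity and density, the sum of the series is $\Lambda$.

Let $\eta>0$. Keep finitely many of the inner sums, and in each of them finitely many $R$. By Lemma~\ref{lem:model} and the vanishing in \eqref{eq:claim}, this can be done so that the resulting form $\Gamma$ satisfies $\|\Lambda-\Gamma\|<\eta$.

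The form $\Gamma$ is a finite sum of products $\prod_j\int f_jg_j$, where the $g_j$ are dyadic step functions. For large $k$, all these functions satisfy $P_kg_j=g_j$, and hence $\Gamma(P_kf_1,\dots,P_kf_q)=\Gamma(f_1,\dots,f_q)$. Since $P_k$ is a contraction on $L^q$, we conclude that $\|\Lambda-\Lambda_k\|\le2\eta$ for large $k$.\qed

\section{Extrapolation of compactness}\label{sec:ext}

We use the notation of \eqref{eq:sym}. By duality, condition (a) of Theorem~\ref{thm:ext} says that $|\Lambda(f_1,\dots,f_q)|\le C_{\vec w}\prod_{j=1}^q\|f_jw_j\|_{L^q}$ for step functions.

\subsection{A uniform estimate for the approximations}
The operators $P_k$ need not be uniformly bounded on the individual spaces $L^q(w_j^q)$. We get around this by averaging the weights together with the functions.

\begin{lemma}\label{lem:unif}
Assume condition {\rm(a)} of Theorem~\ref{thm:ext}. For all $\vec w\in A_{\vec q}(X)$ and all locally integrable $f_j$,
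\[
\sup_{k\ge1}|\Lambda_k(f_1,\dots,f_q)|\le C_{\vec w}\prod_{j=1}^q\|f_jw_j\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and let $\pi:=\prod_{j=1}^qE_k\sigma_j$. By \eqref{eq:sym} and H\"older's inequality, $1\le\pi\le A$. Define
\[
v_j:=\big(\pi^{-1/q}E_k\sigma_j\big)^{-1/q'},\qquad\text{so that}\qquad\prod_{j=1}^qv_j=1,\quad v_j^{-q'}\le E_k\sigma_j.
\]
Given a rectangle $R=I^1\times I^2$, let $R^*$ be the concentric rectangle with sidelengths $3\max\{\ell(I^i),2^{-k}\}$. Then $E_k(\one_R/|R|)\le3^{n_1+n_2}\one_{R^*}/|R^*|$, and so
\[
\langle E_k\sigma_j\rangle_R=\int\sigma_j\,E_k(\one_R/|R|)\le3^{n_1+n_2}\langle\sigma_j\rangle_{R^*}.
\]
Thus $\vec v=(v_1,\dots,v_m)$ satisfies $[\vec v]_{A_{\vec q}}^{q'}\le3^{q(n_1+n_2)}A$.

H\"older's inequality also gives $|P_kf_j|\le\big(E_k|f_jw_j|^q\big)^{1/q}(E_k\sigma_j)^{1/q'}$. Hence
\[
\|(P_kf_j)v_j\|_{L^q}\le A^{1/(qq')}\|f_jw_j\|_{L^q}.
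\]
Now apply (a) to the step functions $P_kf_j$ and the weights $\vec v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
Put
\[
\eta_k:=\frac1k+\sup_{l\ge k}\|\Lambda_k-\Lambda_l\|,\qquad\lambda_k:=\log\Big(2+\frac1{\eta_k}\Big).
\]
By (b), $\eta_k\to0$. So $\lambda_k\to\infty$, while $\sup_k\lambda_k\eta_k^\theta<\infty$ for every $\theta>0$.

\emph{Step 1: all weights for the exponents $\vec q$.} Let $\vec w\in A_{\vec q}(X)$, let $t>1$ be as in \eqref{eq:RH}, and let $l\ge k$. For each $j$, take a bounded $f_j$ supported in a bounded set on which $w_j$ and $w_j^{-1}$ are bounded. Normalize so that $\|f_jw_j\|_{L^q}=1$. The function
\[
z\longmapsto(\Lambda_k-\Lambda_l)\big(f_1w_1^{1-tz},\dots,f_qw_q^{1-tz}\big)
\]
is entire and bounded on the strip $0\le\operatorname{Re}z\le1$. Its modulus is at most $\eta_k$ for $\operatorname{Re}z=0$. It is at most $C_{\vec w}$ for $\operatorname{Re}z=1$, by Lemma~\ref{lem:unif} applied to the weights $w_j^t$. The three lines theorem at $z=1/t$ gives
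\[
|(\Lambda_k-\Lambda_l)(f_1,\dots,f_q)|\le C_{\vec w}\,\eta_k^{1-1/t}.
\]
These $f_j$ are dense in the unit spheres of the spaces $L^q(w_j^q)$, on which $\Lambda_k-\Lambda_l$ is continuous. Since $t$ depends only on an upper bound for $[\vec w]_{A_{\vec q}}$, duality yields
\begin{equation}\label{eq:rate}
\lambda_k\big\|(T_k-T_l)(\vec f)\,w\big\|_{L^{q'}}\le C_{\vec w}\prod_{j=1}^m\|f_jw_j\|_{L^q}
\end{equation}
for all $l\ge k\ge1$ and all locally integrable $f_j$.

\emph{Step 2: all exponents.} Apply Theorem~\ref{thm:RdF} to the single family
\[
\mathcal F:=\Big\{\big(\lambda_k|(T_k-T_l)(\vec f)|,|f_1|,\dots,|f_m|\big):\ l\ge k\ge1,\ f_j\in L^1_{\rm loc}(X)\Big\}.
\]
Its hypothesis is \eqref{eq:rate}. For $\vec p$ and $\vec w$ as in Theorem~\ref{thm:main}, we obtain a constant $C$ such that
\begin{equation}\label{eq:cauchy}
\|(T_k-T_l)(\vec f)\|_{L^p(w^p)}\le\frac C{\lambda_k}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j^{p_j})},\qquad l\ge k\ge1.
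\end{equation}

\emph{Step 3: the limit.} Since $w_j^{-p_j'}$ is locally integrable, $L^{p_j}(w_j^{p_j})\subset L^1_{\rm loc}(X)$, and averages over cubes are bounded functionals on this space. Since $w^p$ is locally integrable, step functions belong to $L^p(w^p)$. So each $T_k$ is a bounded finite rank operator between the spaces in question. By \eqref{eq:cauchy} and the completeness of $L^p(w^p)$, the $T_k$ converge in operator norm to an operator $\overline T$. The image under $\overline T$ of a product of bounded sets lies arbitrarily close to bounded subsets of finite-dimensional spaces. It is therefore totally bounded, and $\overline T$ is compact.

It remains to identify $\overline T$. If $f_j\in L^{p_j}(w_j^{p_j})\cap L^q$ for all $j$, then $T_k(\vec f)\to T(\vec f)$ in $L^{q'}$ by (b), so $\overline T(\vec f)=T(\vec f)$ a.e. For general $f_j\in L^{p_j}(w_j^{p_j})$, put $f_j^N:=f_j\one_{\{|x|+|f_j(x)|\le N\}}\in L^q$. For each $k$, dominated convergence gives $T_k(\vec f^N)\to T_k(\vec f)$ in $L^p(w^p)$. The convergence of $T_k$ in operator norm then implies
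\[
\overline T(\vec f)=\lim_{N\to\infty}T(\vec f^N)\qquad\text{in }L^p(w^p).
\]
Thus $\overline T$ is the natural extension of $T$, also when some $p_j=\infty$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
An operator satisfying (H1)--(H5) is a Calder\'on--Zygmund operator, so Theorem~\ref{thm:LMV} gives condition (a) of Theorem~\ref{thm:ext}. Theorem~\ref{thm:unw} gives condition (b). Theorem~\ref{thm:ext} completes the proof.\qed

\end{document}
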